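\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PD}{\mathrm{PD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Simplified broken Lefschetz pencils]{An elementary construction of simplified broken Lefschetz pencils and their near-symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baykur's theorem that every near-symplectic form on a closed $4$-manifold is cohomologous to one with a compatible simplified broken Lefschetz pencil. The pencil is built first, by one-parameter Morse theory on $3$-manifolds, and is given one reducible fiber. The components of that fiber then allow us to write down a compatible form in the required real cohomology class. No approximately holomorphic geometry, harmonic forms or contact topology are used.
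\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Broken Lefschetz pencils were introduced by Auroux, Donaldson and Katzarkov as the topological counterpart of near-symplectic forms \cite{ADK}. Baykur showed that, at the price of changing the form within its cohomology class, the pencil can be taken to be \emph{simplified}: it has a single fold circle, and all Lefschetz points lie on the higher side \cite{B}. His proof connects the zero locus of the form by a theorem of Perutz \cite{P} and Taubes \cite{T}, obtains a pencil from the approximately holomorphic theory of \cite{ADK}, and then moves the Lefschetz points across the fold. Nearly all of the work lies in the first two steps.

The topological half of this statement has since been proved without analysis. Baykur and Saeki \cite{BS}, and more briefly Williams \cite{W}, start from Saeki's elimination of definite folds \cite{S} and simplify the map by a calculus of Reidemeister-type moves for fold images. A compatible form on such a pencil comes from the Thurston--Gompf construction, which in its usual form reaches only classes on or near the ray of the fiber class. As far as we know, the theorem for an arbitrary real class has so far depended on the original route.

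Our aim is a direct proof of the whole statement. We show in Theorem \ref{main} that every real class of positive square contains a near-symplectic form with a compatible simplified pencil. We use neither the existence theorems just quoted nor the calculus of Reidemeister-type moves. The facts we borrow concern Morse functions on $3$-manifolds and one local model, and are stated in Section \ref{background}.

In Section \ref{topology} we construct the pencil. The first map is obtained from a handle decomposition, following Gay and Kirby \cite{GK2}. Near a base point, every fiber contains an annulus that is far from all singularities. A fold whose feet are placed there can be moved across the entire base in one step (Lemma \ref{flood}). This produces a small auxiliary fold circle with a vanishing cycle of our choosing (Lemma \ref{aux}), and Morse cancellation against such circles both removes double points and joins components. The closest earlier work is \cite{W}, which also treats double points first and components second. Lemma \ref{flood} is a form of the genus-increasing movements of \cite[Section 2]{W}, uses the same reparametrization of the base, and contains Baykur's lemma on moving Lefschetz points. We claim no novelty for the individual moves.

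In Section \ref{forms} we construct the form. We write the given class as a positive combination of integral classes, and arrange that these are the classes of the components of one fiber. The form is a combination of semipositive Thom forms of the components, as in inflation \cite{LM}, plus a small exact form obtained by the patching argument of Thurston and Gompf \cite{Th,GS}, adapted to folds as in \cite{ADK}. Splitting the manifold into a neighborhood of positive surfaces and an exact remainder is an idea of Gay and Kirby \cite{GK1}, who realized integral classes this way using overtwisted contact structures.

\section{Background}\label{background}

\subsection{Near-symplectic forms and broken Lefschetz pencils.}
Throughout, $X$ is a closed, connected, oriented smooth $4$-manifold. A closed $2$-form $\omega$ is \emph{near-symplectic} if at each point either $\omega^2>0$, or $\omega=0$ and $\nabla\omega$ has rank three. In particular $[\omega]^2>0$.

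A \emph{broken Lefschetz pencil} is a map $f\colon X\setminus B\to S^2=\C\cup\{\infty\}$, with $B$ finite and nonempty, which has the form $u/v$ in oriented complex coordinates at each point of $B$. Its critical points are \emph{Lefschetz points}, modelled on $uv$ in oriented charts, and \emph{folds}, modelled on $(t,x)\mapsto(t,x_1^2+x_2^2-x_3^2)$. At intermediate stages we also allow \emph{cusps}, modelled on $(t,x_1^3-tx_1+x_2^2-x_3^2)$.

Our regular fibers will be connected, so crossing a fold from its \emph{higher side} to its \emph{lower side} compresses a nonseparating curve, the \emph{vanishing cycle}. Two curves are \emph{dual} if, after isotopy, they meet transversely in one point. The pencil is \emph{simplified} if the folds form one circle $Z$, the map $f$ is injective on $Z$, and all Lefschetz values lie on the higher side of $f(Z)$. It is \emph{compatible} with $\omega$ if $Z$ is the zero locus of $\omega$ and $\omega$ is positive on the fibers at all regular points.

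\subsection{Paths of Morse functions.}
Let $M$ be a compact, connected, oriented $3$-dimensional cobordism with product sides, between connected surfaces with boundary. All functions $M\to I$ are fixed near $\partial M$ and restrict to the projection on the sides. A Morse function is \emph{good} if its critical points have distinct values and index $1$ or $2$, and its levels are connected.

A generic path of functions $\mu_t$ without local extrema gives a map $(t,p)\mapsto(t,\mu_t(p))$ on $I\times M$ with only folds and cusps. Conversely, a map with only folds and cusps has this form over any rectangle in which the fold images are transverse to the vertical lines and miss the top and bottom edges. Replacing the path by another with the same ends changes the map but not the $4$-manifold. We use the following facts.

\begin{itemize}
\item[(F1)] Two good functions on $M$ are joined by a generic path of functions with connected levels and no local extrema \cite{C}, \cite[Theorem 1.4]{GK2}.
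\item[(F2)] Suppose a critical point of index $1$ is followed by one of index $2$, and their vanishing cycles in the level between them are dual. Then they cancel along a path with one cusp, supported between the neighboring critical levels \cite{Mi,C}.
\item[(F3)] If $M$ is built from its bottom by attaching $2$-handles along nonseparating curves, then a diffeomorphism of $M$ fixing the bottom and the sides is isotopic to the identity through such diffeomorphisms; see \cite[Lemma 3.2]{Mc}.
\item[(F4)] A change of the map in a small ball replaces a cusp by a smooth fold arc and one Lefschetz point on its higher side, whose vanishing cycle is dual to that of the fold \cite[Section 2]{L}.
\end{itemize}

\subsection{A model for a fiber component.}\label{model}
Let $S$ be a closed Riemann surface with disjoint finite subsets $B$ and $P$. The line bundle $\pi\colon\mathcal O(B-P)\to S$ has degree $|B|-|P|$ and a meromorphic section $s$ with simple zeros at $B$ and simple poles at $P$. The equation $\xi=w(\xi)\,s(\pi\xi)$ defines a meromorphic function $w$ on its total space. Let $u$ be a coordinate centered at a point of $B$, respectively $P$, and let $v$ be the fiber coordinate for the frame $s/u$, respectively $us$. Then
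\[
w=v/u \quad\text{at points of } B,\qquad w=uv\quad\text{at points of } P .
\]
Along the rest of the zero section, $w$ vanishes transversely.

\section{Topology of pencils with a reducible fiber}\label{topology}

In this section we fix $r\ge2$ classes $A_1,\dots,A_r\in H_2(X;\Z)$ with $A_i\cdot A_j>0$ for all $i$ and $j$, including $i=j$.

\begin{definition}
A broken Lefschetz pencil $f$, possibly with cusps, is \emph{admissible} if:
\begin{itemize}
\item[(a)] the closure $D$ of $f^{-1}(\infty)$ is a union of connected embedded surfaces $S_i$ in the classes $A_i$, and the critical points on $D$ are Lefschetz points at which two different $S_i$ meet;
\item[(b)] off $D$, the map $f$ is injective on its critical set, except for transverse double points of the fold image;
\item[(c)] regular fibers are connected, and Lefschetz points off $D$ have nonseparating vanishing cycles.
\end{itemize}
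\end{definition}

\subsection{A first map.}

\begin{lemma}\label{first}
Admissible maps exist.
\end{lemma}

\begin{proof}
Represent the $A_i$ by connected oriented surfaces $S_i$ in general position. If $S_i$ and $S_j$ meet in two points of opposite sign, tube $S_i$ along an arc in $S_j$ that joins them and misses the other intersection points. Eventually all intersections are positive, and $D=\bigcup S_i$ is connected.

Let $P_i$ be the set of intersection points on $S_i$, and choose a set $B_i\subset S_i\setminus P_i$ of $A_i^2+|P_i|$ points. Then $\mathcal O(B_i-P_i)$ is the normal bundle of $S_i$. Plumb these bundles by exchanging $u$ and $v$ at the intersection points. This gives a neighborhood of $D$ on which the functions $w$ of Subsection \ref{model} agree. There we put $f=1/w$.

Remove from $X$ small round balls about the base points, together with the part of this neighborhood where $f$ lies outside a very large square $[-\ell,\ell]^2\subset\C$. Call the remainder $Y$. Its boundary consists of a bundle with connected fibers over the boundary of the square, and of solid tori fibered over the square. So $\partial Y$ is connected, and hence so is $Y$. Writing $f=t+i\mu$ near $\partial Y$, we see that $Y$ is a cobordism with product sides from $\{t=-\ell\}$ to $\{t=\ell\}$, and that $\mu$ is good on both ends. Extend $t$ to an ordered Morse function on $Y$ with critical points of index $1$, $2$ and $3$ only. We extend $\mu$ across one handle at a time, keeping it good on the levels $M$ of $t$ just before and after each handle.

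The feet of a $1$-handle can be moved into a regular level of $\mu$. The model $t=-x_1^2+x_2^2+x_3^2+x_4^2$, $\mu=x_4$ then extends $f$ across the handle with one new fold arc. The function $\mu$ gains a critical point of index $1$ followed by one of index $2$, and remains good. The $3$-handles are treated in the same way, starting from the other end.

Now let a $2$-handle be attached along a knot in $M$. Join a neighborhood of the knot to a collar of the bottom of $M$, so that it forms a $1$-handle. Complete this to an ordered handle decomposition of $M$ with only $1$- and $2$-handles. This gives a good function whose middle level contains a copy of the knot that crosses a belt circle once, and so is nonseparating. Twisting this copy along the belt circle changes its surface framing by $\pm1$ and does not change the knot. We may therefore assume that the handle has framing $-1$ relative to the level. Pass to this good function by (F1). Then $f$ extends across the handle with one Lefschetz point \cite[Section 8.2]{GS}, and $\mu$ remains good.

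A last application of (F1) joins the parts constructed from the two ends.
\end{proof}

\subsection{Holes.}
For the rest of this section we delete small balls about the base points, so that fibers are compact surfaces with boundary. Near one boundary sphere, $f$ is the Hopf map on $S^3\times[0,1]$. We call this annulus bundle over $S^2$ the \emph{collar}, and replace it by a thinner one after each modification. Parallel transport is taken to preserve the collar, so that vanishing cycles avoid it.

A component of the fold image is \emph{isolated} if it contains no double point. It is then an embedded circle, possibly with cusps. A \emph{hole} is a closed disk which is bounded by an isolated circle, lies on its lower side, and has no critical values in its interior.

\begin{lemma}\label{flood}
Let $C$ be an isolated circle of an admissible map $f$. There is an admissible map $f'$ with the same critical values, except that $C$ is replaced by the boundary of a hole lying in an arbitrarily thin neighborhood of $C$.
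\end{lemma}

\begin{proof}
Let $\Delta_0$ be a slightly shrunken copy of the disk on the lower side of $C$, containing in its interior all critical values on that side. Attach to $\Delta_0$ a strip $T$ that crosses $C$ in a fold arc $e$ and ends just beyond it. Put $\Delta=\Delta_0\cup T$.

We have $f^{-1}(T)=I\times M$, where $M$ is obtained from a fiber $\Sigma$ over $\partial\Delta_0$ by attaching one $1$-handle to $\Sigma\times I$. Choose a disk $\delta\subset\Sigma$ inside the collar. Since $\Sigma$ is connected, there is a gradient-like vector field on $M$ for which both feet of the handle lie in $\delta$. Define
\[
U=I\times\big((\delta\times I)\cup\text{$1$-handle}\big)\quad\text{over } T,
\]
and continue $U$ over $\Delta_0$ as a disk bundle inside the collar. Then $U\cong S^1\times D^3$, and the only critical points in $U$ are the folds over $e$. The fibers of $f|_U$ are disks on the lower side of $e$ and punctured tori on its higher side. The frontier of $U$ in $f^{-1}(\Delta)$ has a neighborhood $\Delta\times S^1\times[0,1]$ in $U$ on which $f$ is the projection, the frontier being at $0$.

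Choose an isotopy $g_s$ of $\Delta$, fixed near $\partial\Delta$, from the identity to a diffeomorphism $g$ that sweeps $e$ across $\Delta_0$. Thus $g(e)$ runs close to $\partial\Delta$, and all the other critical values in $\Delta$ are on its higher side. Define $f'$ to be $f$ outside $U$, to be $(y,\theta,s)\mapsto g_s(y)$ on $\Delta\times S^1\times[0,1]$, and to be $g\circ f$ on the rest of $U$. We take $g_s$ to be stationary near $s=0$ and $s=1$, so $f'$ is smooth. The middle formula defines a submersion. Hence $f'$ has the same critical points as $f$, and the only change in the critical image is that $e$ becomes $g(e)$.

Over each swept value, a disk in the fiber has been replaced by a punctured torus with the same boundary. This preserves (c). It also preserves the classes in (a), because $H_2(U)=0$.
\end{proof}

\begin{lemma}\label{aux}
Let $R=[-2,2]^2$ be a small square of regular values of an admissible map, with fiber $\Sigma$. Let $\gamma_1,\gamma_2$ be disjoint arcs that begin as the segments $\{\mp1\}\times[0,2]$, continue outside $R$ through regular values, and end at fold values, which they reach from the higher side. Suppose their vanishing cycles $m_1,m_2\subset\Sigma$ are disjoint and $\Sigma\setminus(m_1\cup m_2)$ is connected.

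Then there is an admissible map with the same critical values together with the boundary of one new hole $H$ near $R$. This hole meets $([-1,1]\times[0,2])\cup\gamma_1\cup\gamma_2$ only in $[-1,1]\times\{0\}$, and the vanishing cycles at the two ends of each $\gamma_i$ are dual. One or both arcs may be omitted.
\end{lemma}

\begin{proof}
Take a disk $\delta\subset\Sigma$ in the collar. Since $\Sigma\setminus(m_1\cup m_2)$ is connected, there is an embedded arc $\alpha$ with both ends in $\delta$ that crosses each $m_i$ exactly once.

Over $R$, insert the standard birth of a cancelling pair in a neighborhood of $\alpha$, followed by its reverse. This creates an isolated circle with two cusps and with its higher side inward. We arrange that its bottom arc contains $[-1,1]\times\{0\}$. The fiber inside the circle is the fiber $\Sigma$ over the top edge of $R$, with a tube attached at the ends of $\alpha$. The vanishing cycle of the top arc is the meridian of the tube. That of the bottom arc is the curve $c$ which follows $\alpha$ and returns along the tube. So $c$ meets each $m_i$ once.

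Apply the construction of Lemma \ref{flood} to this circle. Take $\Delta_0=S^2\setminus\operatorname{int}R$, and let $T$ be a vertical strip, slightly wider than $[-1,1]$, which comes down from the top edge of $R$ and crosses the top arc. The feet of the tube already lie in $\delta$, so we use $\delta$ to define $U$. The curves $m_i$ stay outside $U$ as they are transported along $\gamma_i$, and the map is unchanged outside $U$. Hence the vanishing cycles at the two ends of $\gamma_i$ are now $c$ and $m_i$.
\end{proof}

\subsection{Simplified pencils.}

\begin{proposition}\label{pencil}
There is an admissible map which is a simplified broken Lefschetz pencil.
\end{proposition}

\begin{proof}
Start with the map of Lemma \ref{first}.

\smallskip
\emph{Step 1: removing double points.} Near a double point, draw the two fold arcs as diagonals, with the quadrant on the higher side of both at the bottom. Over the vertical line through the double point there are two critical points of index $2$ at the same level. Their vanishing cycles $m_1,m_2$ are disjoint, and have connected complement because the fibers over the top quadrant are connected. Let $\gamma_1,\gamma_2$ be vertical segments rising from a square in the bottom quadrant to the diagonals, just left and just right of the double point. Apply Lemma \ref{aux}.

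Consider the rectangle between these two vertical lines, starting just inside the new hole and ending just above both diagonals. Over it the map is a path of functions on a $3$-manifold $M$. At the left end the critical points, in increasing order, have indices $1,2,2$ and vanishing cycles $c,m_1,m_2$. At the right end the order is $c,m_2,m_1$. At each end the lowest two cancel by (F2). This leaves functions $\nu_1$ and $\nu_2$ on $M$, each with a single critical point, of index $2$.

We claim that $\nu_1$ and $\nu_2$ are joined by a path of such functions. Let $\Sigma_0$ be the bottom of $M$. The attaching circle of either $2$-handle normally generates the kernel of $\pi_1(\Sigma_0)\to\pi_1(M)$. The group $\pi_1(\Sigma_0)$ is free, and by a theorem of Magnus two elements of a free group with the same normal closure are conjugate up to inversion \cite[Proposition II.5.8]{LS}. So the two attaching circles are isotopic. We may thus make the attaching circles and the critical values agree. Matching gradient flow lines then gives a diffeomorphism $\Psi$ of $M$, fixing the bottom and the sides, with $\nu_2=\nu_1\circ\Psi$. The claim follows from (F3).

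Replace the path over the rectangle by the left cancellation, the path from $\nu_1$ to $\nu_2$, and the reverse of the right cancellation. The new path has two cusps and no double point, and its levels are connected. We have removed one double point and created none. After finitely many repetitions, every circle is isolated.

\smallskip
\emph{Step 2: making holes.} Apply Lemma \ref{flood} to each circle in turn. A hole made earlier is not disturbed, since each new hole lies near its own circle. Now the fold image bounds disjoint holes, and all Lefschetz values lie outside them. If there is no hole, create one by Lemma \ref{aux} with both arcs omitted.

\smallskip
\emph{Step 3: joining holes.} Suppose that an arc, regular in its interior, connects two holes and has dual vanishing cycles at its ends. Over a thin strip along the arc, replace the constant path of functions by the cancellation (F2) followed by its reverse. This \emph{joins} the two holes along a band into a single hole.

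Let $H_1$ and $H_2$ be different holes. Apply Lemma \ref{aux} with one arc, ending on $H_1$, and join the new hole to $H_1$. The number of holes is unchanged, but the boundary of the joined hole $H_1'$ now contains the arc $g(e)$ from Lemma \ref{flood}. The part of $\Delta$ on the higher side of $g(e)$ is a disk containing all the old holes. It stays connected when these holes, the band and the Lefschetz values are removed. So it contains an arc $\gamma$, regular in its interior, from $g(e)$ to $H_2$.

Over the interior of $\gamma$, the set $U$ is a bundle of punctured tori. The vanishing cycle of $g(e)$ is a nonseparating curve in this punctured torus. The vanishing cycle of $H_2$ lies outside it and is nonseparating in the fiber. Hence the two are disjoint and have connected complement. Apply Lemma \ref{aux} to the two halves of $\gamma$, bent so as to start in a small square at its midpoint, and join the new hole to both $H_1'$ and $H_2$. There is now one hole fewer. Repeat until exactly one remains.

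\smallskip
\emph{Step 4: removing cusps.} Apply (F4) to each cusp. The new Lefschetz values lie on the higher side, and their vanishing cycles are nonseparating because they have dual curves.
\end{proof}

\section{Construction of near-symplectic forms}\label{forms}

\begin{proposition}\label{form}
Let $f$ be as in Proposition \ref{pencil}, and let $a_1,\dots,a_r$ be positive real numbers. Then the class $\sum a_i\PD(A_i)$ contains a near-symplectic form compatible with $f$.
\end{proposition}

\begin{proof}
\emph{Step 1: a semipositive form near $D$.} Put $w=1/f$. At the set $B_i$ of base points on $S_i$ and the set $P_i$ of Lefschetz points on $S_i$, choose charts with $S_i=\{v=0\}$ and with $w=v/u$ and $w=uv$ respectively. Use the same chart, with $u$ and $v$ exchanged, for the two surfaces through a Lefschetz point. Give $S_i$ a complex structure in which the functions $u$ are holomorphic. Choose a tubular projection $\pi_i$ onto $S_i$ that equals $u$ in these charts.

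Let $s_i$ be the section of $L_i=\mathcal O(B_i-P_i)$ from Subsection \ref{model}. The map $w\cdot(s_i\circ\pi_i)$ into $L_i$ reads $(u,v)\mapsto(u,v)$ in the charts. It therefore identifies a neighborhood of $S_i$ with a neighborhood of the zero section, and in particular $\deg L_i=A_i^2>0$. The induced complex structures agree in the charts. Together they give a complex structure $J$ on a neighborhood $V$ of $D$ in which $f$ is holomorphic. We take $V$ so small that it contains no critical points off $D$.

Give $L_i$ a Hermitian metric whose curvature form $\Theta_i$ is positive. Let $\phi=-\log|\xi|^2$ on $L_i$ and write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that $dd^c\phi=\pi_i^*\Theta_i$ off the zero section. Choose a smooth convex function $\chi$ which vanishes below a large threshold and equals $\phi+e^{-\phi}+\mathrm{const}$ for $\phi$ still larger. Then
\[
\tau_i=dd^c\chi(\phi)=\chi'(\phi)\,\pi_i^*\Theta_i+\chi''(\phi)\,\tfrac{\sqrt{-1}}{2\pi}\,\partial\phi\wedge\bar\partial\phi
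\]
is semipositive and supported in $V$. Near $S_i$ it equals $\pi_i^*\Theta_i+dd^c|\xi|^2$, so it extends smoothly and is positive along $S_i$. By the Poincar\'e--Lelong formula, $[\tau_i]=\PD(A_i)$.

Thus $\tau=\sum a_i\tau_i$ lies in the required class, is semipositive, and is K\"ahler on a compact neighborhood $N\subset V$ of $D$. Put $K=X\setminus\operatorname{int}N$.

\smallskip
\emph{Step 2: an exact form away from $D$.} Let $\sigma=d\lambda$ be the standard area form on $\C$. At a regular point, a $2$-form $\eta$ is positive on the fiber exactly when $\eta\wedge f^*\sigma>0$.

We first choose model $1$-forms near the critical points off $D$. At a Lefschetz point, take a primitive of the standard K\"ahler form. At a fold point, where $f=(t,q)$ with $q=x_1^2+x_2^2-x_3^2$, take $\theta_0=\pm x_3(x_1\,dx_2-x_2\,dx_1)$. We have
\[
d\theta_0\wedge dt\wedge dq=\mp(2x_1^2+2x_2^2+4x_3^2)\,dt\wedge dx_1\wedge dx_2\wedge dx_3 ,
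\]
and we choose the sign for which $d\theta_0\wedge f^*\sigma\geq0$. Both models have differential positive on the fibers at all regular points of their charts.

For $y\in f(K)$, let $\Phi$ be the fiber over $y$ with its critical point, if any, removed. It is connected by (c). Choose a $1$-form $\theta'$ on $X\setminus D$ that equals the model near the critical point. Choose a compactly supported $2$-form $\beta$ on $\Phi$ with $d\theta'+\beta>0$ on $\Phi\cap K$. Since $\Phi$ leaves $K$ near the base points, we can alter $\beta$ there so that $\int_\Phi\beta=0$. Then $\beta$ has a compactly supported primitive on $\Phi$. Extend this primitive to $X\setminus D$ so that it vanishes near the critical set, and add it to $\theta'$ to obtain $\theta_y$.

By compactness, $y$ has a neighborhood $W_y$ over which $d\theta_y$ is positive on the fibers at all regular points of $K$, and over which $\theta_y$ equals the model near each critical point. We may assume that the closure of $W_y$ contains no Lefschetz value other than $y$. Take a finite subcover of $f(K)$ and a subordinate partition of unity $\rho_y$, and put $\theta=\sum(\rho_y\circ f)\,\theta_y$. Since $d(\rho_y\circ f)\wedge f^*\sigma=0$,
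\[
d\theta\wedge f^*\sigma=\sum(\rho_y\circ f)\,d\theta_y\wedge f^*\sigma ,
\]
so $d\theta$ is positive on the fibers at all regular points of $K$. Near the Lefschetz points in $K$, it is the standard K\"ahler form.

Let $d_Z$ be the distance to the fold circle $Z$. The fold models show that $\theta$ vanishes to second order along $Z$, so $d\theta=O(d_Z)$. They also show that $d\theta\wedge f^*\sigma$ is bounded below by a positive multiple of $d_Z^2\,\mathrm{vol}$ on $K$, outside small neighborhoods of the Lefschetz points. For $k>0$, set
\[
\Omega=d(\theta+kf^*\lambda),\qquad\text{so that}\qquad \Omega^2=(d\theta)^2+2k\,d\theta\wedge f^*\sigma .
\]
Near the Lefschetz points the first term is positive and the second is nonnegative. On the rest of $K$, the estimates above give $\Omega^2\ge d_Z^2\,\mathrm{vol}$ for large $k$. Along $Z$ both $d\theta$ and $f^*\sigma$ vanish, so $\Omega=0$ there. The same inequality bounds $|\Omega|$ below by a multiple of $d_Z$, so $\nabla\Omega$ is injective on the normal bundle of $Z$ and has rank three. Thus $\Omega$ is near-symplectic and compatible with $f$ on $K$.

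On the compact set $K\cap\operatorname{supp}\tau$, the map $f$ is a holomorphic submersion. There $f^*\sigma(\xi,J\xi)\ge0$, with equality only for vectors tangent to the fiber, and for nonzero such vectors $d\theta(\xi,J\xi)>0$. Increasing $k$, we may therefore assume that $\Omega$ tames $J$ on this set.

\smallskip
\emph{Step 3: the sum.} Let $\psi$ be a function equal to $1$ near $K$ and to $0$ near $D$. Define
\[
\omega'=\tau+\varepsilon\,d\big(\psi\,(\theta+kf^*\lambda)\big).
\]
Its class is $[\tau]$. On $N$ it tames $J$ for small $\varepsilon>0$, because $\tau$ does. On $K\cap\operatorname{supp}\tau$ it equals $\tau+\varepsilon\Omega$, a semipositive form plus a taming form, so again it tames $J$. On both sets it is therefore symplectic and positive on the holomorphic fibers. Everywhere else it equals $\varepsilon\Omega$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a closed, connected, oriented $4$-manifold. Every class $a\in H^2(X;\R)$ with $a^2>0$ contains a near-symplectic form $\omega'$ with a compatible simplified broken Lefschetz pencil. The pencil can be taken to have connected fibers and to be injective on its critical set. In particular, every near-symplectic form $\omega$ on $X$ is cohomologous to such a form $\omega'$.
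\end{theorem}

\begin{proof}
Choose a full-dimensional simplex in $H^2(X;\R)$ with rational vertices and with $a$ in its interior. Take it so small that the product of any two of its points is positive. Clearing denominators gives classes $A_1,\dots,A_r\in H_2(X;\Z)$, with $r=b_2(X)+1\ge2$, such that all $A_i\cdot A_j>0$ and $a=\sum a_i\PD(A_i)$ with all $a_i>0$. Propositions \ref{pencil} and \ref{form} provide the pencil and the form.

It remains to separate the critical values at $\infty$. Near the $j$-th Lefschetz point on $D$, replace $w=uv$ by $uv+\varepsilon_j b_j$. Here $b_j$ is a bump function equal to $1$ near that point, and the $\varepsilon_j$ are small and distinct. The fibers change only on a compact set of regular points, where being a submersion with $\omega'$ positive on the fibers is a $C^1$-open condition. The new critical values are near $\infty$, so they are still on the higher side.

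The last assertion is the case $a=[\omega]$.
\end{proof}

\begin{remark}
The proof uses nothing about $\omega$ except that $[\omega]^2>0$, so it also shows that near-symplectic forms exist whenever $b^+(X)>0$. For the same reason it gives no relation between $\omega$ and $\omega'$ beyond equality of their classes. In particular, we do not address the refinement mentioned after the theorem in \cite{B}, that the two forms can be taken to be near-symplectically cobordant.
\end{remark}

\begin{thebibliography}{ADK}

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005), 1043--1114.

\bibitem[B]{B} R. \.I. Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. 240 (2009), no. 2; arXiv:0801.0192.

\bibitem[BS]{BS} R. \.I. Baykur and O. Saeki, \emph{Simplifying indefinite fibrations on $4$-manifolds}, arXiv:1705.11169.

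\bibitem[C]{C} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[GK1]{GK1} D. T. Gay and R. Kirby, \emph{Constructing symplectic forms on $4$-manifolds which vanish on circles}, Geom. Topol. 8 (2004), 743--777.

\bibitem[GK2]{GK2} D. T. Gay and R. Kirby, \emph{Indefinite Morse $2$-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015), 2465--2534.

\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[LM]{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic $4$-manifolds}, Math. Res. Lett. 3 (1996), 769--778.

\bibitem[L]{L} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009), 277--318.

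\bibitem[LS]{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mc]{Mc} D. McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. 6 (2006), 1331--1340.

\bibitem[Mi]{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem[P]{P} T. Perutz, \emph{Zero-sets of near-symplectic forms}, J. Symplectic Geom. 4 (2006), 237--257.

\bibitem[S]{S} O. Saeki, \emph{Elimination of definite fold}, Kyushu J. Math. 60 (2006), 363--382.

\bibitem[T]{T} C. H. Taubes, \emph{A proof of a theorem of Luttinger and Simpson about the number of vanishing circles of a near-symplectic form on a $4$-dimensional manifold}, Math. Res. Lett. 13 (2006), 557--570.

\bibitem[Th]{Th} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem[W]{W} J. D. Williams, \emph{Existence of two-parameter crossings, with applications}, arXiv:1411.1742.

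\end{thebibliography}
\end{document}
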